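\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}

\title{Viscosity solution to complex Hessian equations without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complex Hessian equations on closed Hermitian manifolds when the operator is not concave. A strict subsolution always produces a bounded viscosity solution. There is a continuous solution if the operator is concave at infinity, and under a uniform version of this condition it is Lipschitz whenever the right hand side is. For operators on the positive cone, concavity can be deleted from the existence theorem of Cheng-Xu in complex dimension two. We show by an example that this is false in every higher dimension.
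\end{abstract}
\maketitle

\section{Introduction}
This paper takes up the existence theorem of Cheng-Xu \cite{CX2} and asks how much concavity it needs. Let $(M,\omega_0)$ be a closed connected Hermitian manifold of dimension $n\ge2$. We consider the equation
\begin{equation}\label{eq}
F(\chi+dd^cu)\equiv f\big(\lambda[\chi+dd^cu]\big)=e^{G(x)+c},\qquad \lambda[\chi+dd^cu]\in\Gamma .
\end{equation}
Here $dd^c=\sqrt{-1}\partial\bar\partial$, $\chi$ is a smooth real $(1,1)$ form, $G\in C(M)$, and the eigenvalues $\lambda[\cdot]$ are taken with respect to $\omega_0$. The unknowns are the function $u$ and the constant $c$. We write $f_i=\partial f/\partial\lambda_i$ and denote the G\aa rding cones by $\Gamma_k$. The following is assumed throughout.

\begin{assum}\label{as}
\begin{enumerate}
\item $\Gamma$ is an open symmetric convex cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$, and $\lambda[\chi]\in\Gamma$ on $M$.
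\item $f$ is smooth, symmetric and positive on $\Gamma$, $f_i>0$ for all $i$, and $f$ tends to $0$ at every point of $\partial\Gamma$.
\item For any $0<a<b$, $\sum_if_i$ has a positive lower bound on $\{a\le f\le b\}$.
\end{enumerate}
\end{assum}

Item (3) is a form of the tameness condition of Harvey-Lawson \cite{HL2}. The concave operators of \cite{CX2} satisfy it, since for them $f(N,\cdots,N)\le f(\lambda)+N\sum_if_i(\lambda)$ for every $N>0$. We extend $f$ by zero to $\bR^n$ and put
\begin{equation*}
f_\infty(\lambda)=\min_{1\le i\le n}\lim_{R\to+\infty}f(\lambda+Re_i)\in[0,+\infty],\qquad F_\infty=f_\infty(\lambda[\cdot]).
\end{equation*}
The constant we are going to use is
\begin{equation}\label{c}
c=\sup\{t:\ F(\chi+dd^cv)\ge e^{G+t}\text{ in the viscosity sense for some }v\in C(M)\}.
\end{equation}
It is finite, as one sees by taking $v=0$ and by looking at a maximum point of $v$. We call $\uu\in C(M)$ a \emph{strict subsolution} if for some $\delta_0>0$ it satisfies, in the viscosity sense,
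\begin{equation}\label{sub}
F_\infty(\chi-\delta_0\omega_0+dd^c\uu)\ge e^{G+c}.
\end{equation}
For smooth $\uu$ this is equivalent to $F_\infty(\chi+dd^c\uu)>e^{G+c}$, which is the $\mathcal C$-subsolution condition of Sz\'ekelyhidi \cite{S}.

When $f$ is concave, the theory of (\ref{eq}) is well developed. Sz\'ekelyhidi \cite{S} derived a priori estimates from a $\mathcal C$-subsolution. Guo-Song \cite{GS} identified the constant and obtained smooth solutions for smooth $G$. Cheng-Xu \cite{CX1,CX2} obtained viscosity solutions for continuous $G$, as uniform limits of smooth solutions. More recently, Chu-Liu \cite{CL} proved the gradient estimate for $\sigma_k$ on K\"ahler manifolds without a blow-up argument, and Guo-Song \cite{GS2} gave a direct gradient estimate for general concave operators.

All these works pass through smooth solutions. Without concavity this route is not available, since even uniformly elliptic Hessian equations have non-classical solutions \cite{NTV}. For the Dirichlet problem, Harvey-Lawson \cite{HL1,HL2} developed a viscosity theory which needs no concavity. It uses a strictly subharmonic function on the whole domain, and a closed manifold has none. We are not aware of an earlier existence theorem for general non-concave equations (\ref{eq}) on closed manifolds.

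Our first result needs nothing beyond Assumption \ref{as}.

\begin{thm}\label{tA}
If there is a strict subsolution, then (\ref{eq}) has a bounded viscosity solution, with $c$ given by (\ref{c}).
\end{thm}

Here the solution is allowed to be discontinuous, see Definition \ref{dvis}. To get continuity we use the following condition. It allows arbitrary non-convexity of the level sets of $f$ on bounded regions.

\begin{defn}\label{dci}
We say $f$ is \emph{concave at infinity} if for any $0<a<b$, $L>0$, $\eps>0$ and $0<\delta\le1$ there exists $R$ such that
\begin{equation}\label{ci}
F\big((1-\delta)A+\delta(B+\eps I+P)\big)\ge t
\end{equation}
for all $t\in[a,b]$ and all Hermitian matrices with $F(A)\ge t$, $F(B)\ge t$, $|B|\le L$, $P\ge0$ and $\tr P\ge R$. If $R$ can be chosen independent of $\delta$, we say $f$ is \emph{uniformly concave at infinity}.
\end{defn}

\begin{thm}\label{tB}
Assume that $f$ is concave at infinity and that there is a strict subsolution. Then (\ref{eq}) has a continuous viscosity solution, with $c$ given by (\ref{c}).
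\end{thm}

Regarding regularity, we prove:

\begin{thm}\label{tC}
Assume that $f$ is uniformly concave at infinity, that there is a strict subsolution, and that $G\in C^{0,\alpha}(M)$ with $0<\alpha\le1$. Then every continuous viscosity solution to (\ref{eq}), with $c$ given by (\ref{c}), belongs to $C^{0,\alpha}(M)$.
\end{thm}

The next proposition shows what these theorems cover.

\begin{prop}\label{pex}
The function $f$ is concave at infinity in each of the following cases, and uniformly so in cases (3)--(5).
\begin{enumerate}
\item $\Gamma=\Gamma_n$ and the sets $\{f_\infty\ge t\}$, $t>0$, are convex. The convexity is automatic if $n=2$, or if $f_\infty=+\infty$ on $\Gamma_n$.
\item $f(\lambda+\mu)\ge\gamma(\prod_i\mu_i)^{1/n}$ for some $\gamma>0$ and all $\lambda\in\Gamma$, $\mu\in\Gamma_n$. This holds if $\Gamma=\Gamma_k$ and $f$ dominates a positive multiple of $\sigma_k^{1/k}$.
\item $f$ is homogeneous of degree one, $\prod_if_i\ge\gamma>0$, and $\sum_if_i(\lambda)\mu_i\ge0$ for $\lambda,\mu\in\Gamma$. The last condition is automatic if $\Gamma=\Gamma_n$.
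\item $f$ agrees with a symmetric concave function on $\Gamma$ outside a compact subset of $\Gamma$.
\item The sets $\{f\ge t\}$, $t>0$, are convex.
\end{enumerate}
\end{prop}

In cases (2) and (3) one has $f_\infty=+\infty$ on $\Gamma$. Then $\uu=0$ is a strict subsolution, and (\ref{eq}) is solvable for every $G\in C(M)$. The bound on $\prod_if_i$ is the structural condition under which Guo-Phong-Tong \cite{GPT} proved their $L^\infty$ estimate. An example is $f=(\sigma_n\sum_i\lambda_i^p)^{1/(n+p)}$ on $\Gamma_n$ with $p>1$, whose superlevel sets are not convex when $p(p-1)>n$.

Case (5) recovers the existence theorem of \cite{CX2}. Indeed, the constant used there is at least our $c$ by the maximum principle, the subsolution hypothesis there implies ours by \cite[Lemma 3.1]{CX2}, and the two constants then agree by the uniqueness of the constant proved there.

By case (1), concavity can simply be deleted when $n=2$ and $\Gamma=\Gamma_2$. Our last result shows that this is special to surfaces, and that the solution in Theorem \ref{tA} cannot be made continuous in general.

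\begin{thm}\label{tD}
Let $n\ge3$. There exist a flat torus $(M,\omega_0)$ of dimension $n$, a constant K\"ahler form $\chi$, a function $G\in C^\infty(M)$, and a homogeneous function $f$ of degree one on $\Gamma_n$ satisfying Assumption \ref{as}, such that:
\begin{enumerate}
\item there is a smooth strict subsolution;
\item equation (\ref{eq}) has no continuous viscosity solution, for any value of the constant.
\end{enumerate}
\end{thm}

We do not claim that concavity at infinity is necessary for each individual $f$. We also do not address the uniqueness question raised in \cite{CX2}.

Let us describe the proofs. We first solve an equation with a small zeroth order term by Perron's method, as in the vanishing discount approach to ergodic problems. This term is placed inside $F$, so that comparison holds without concavity. To pass to the limit we follow the scheme of \cite{CX2} and improve $L^1$ convergence to uniform convergence by a stability estimate. We keep the convex combination with the subsolution used there, but replace the auxiliary Monge-Amp\`ere equation by the Alexandrov maximum principle, in the manner of B\l ocki \cite{B} and Sz\'ekelyhidi \cite{S}.

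For Theorem \ref{tC} the equation cannot be differentiated. We double the variables, as in Ishii-Lions \cite{IL}, for the function $\sqrt{u-\tilde u}$, where $\tilde u$ is a smooth strict subsolution slightly below $u$. The idea of comparing with a nearby smooth function appears in Guo-Song \cite{GS2} for smooth solutions of concave equations. A weight in the test function absorbs the curvature of $\omega_0$. We then identify the two tangent spaces by a unitary map which aligns the two gradients. This moves the errors created by the weight into the gradient direction, where the square root gives a large positive term.

In Theorem \ref{tD}, a flat piece of a level set of $f_\infty$ forces the solution to oscillate by a fixed amount on each of a sequence of divisors. These divisors are potential theoretically thin at their limit, so the oscillation is not transmitted to the limit divisor.

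The paper is organized as follows. Section 2 contains the definitions and the basic properties of $f$ and $f_\infty$. In Section 3 we prove Theorems \ref{tA} and \ref{tB}. In Section 4 we prove Theorem \ref{tC}, and in Section 5 we construct the example.

\section{Preliminaries}
\subsection{Viscosity solutions}
We identify real $(1,1)$ forms with Hermitian forms, and $|B|$ denotes the operator norm.

\begin{defn}\label{dvis}
Let $h>0$ be continuous. An upper semicontinuous function $v$ satisfies $F(\chi+dd^cv)\ge h$ in the viscosity sense if $F(\chi+dd^c\phi)(x_0)\ge h(x_0)$ whenever a $C^2$ function $\phi$ touches $v$ from above at $x_0$. The same definition is used for $F_\infty$. The reverse inequality is defined for lower semicontinuous functions by touching from below. A bounded function is a viscosity solution if its upper semicontinuous envelope satisfies the first inequality and its lower semicontinuous envelope satisfies the second.
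\end{defn}

Since $f=0$ outside $\Gamma$, for continuous functions this is the definition in \cite{CX2}. Differential inequalities for non-smooth functions are understood in this sense unless we say otherwise.

By Assumption \ref{as}, for $0<a<b$ there is $\tau>0$ such that
\begin{equation}\label{tame}
F(A)\ge t,\ \ t\in[a,b]\quad\Longrightarrow\quad F(A+sI)\ge t+\tau s,\quad 0\le s\le1 .
\end{equation}
By passing to the limit, the same holds for $F_\infty$.

For points $x,y$ in a coordinate chart, we fix complex linear isometries
\begin{equation}\label{T}
T_{xy}:(\bC^n,\omega_0(y))\to(\bC^n,\omega_0(x)),\qquad |T_{xy}-I|\le C|x-y|.
\end{equation}
Pulling back by $T_{xy}$ preserves eigenvalues. This device is also used in \cite{CX1}.

\begin{lem}\label{lcomp}
Let $\eps\ge0$, let $\chi_1,\chi_2$ be continuous forms, and let $h_1,h_2\in C(M)$ be positive. Let $v$ and $-u$ be bounded and upper semicontinuous, with
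\begin{equation*}
F(\chi_1-\eps v\omega_0+dd^cv)\ge h_1,\qquad F(\chi_2-\eps u\omega_0+dd^cu)\le h_2 .
\end{equation*}
Let $x_0$ be a maximum point of $v-u$. If $\chi_2-\eps u\omega_0>\chi_1-\eps v\omega_0+s\omega_0$ at $x_0$ for some $s\in[0,1]$, then $h_2(x_0)\ge h_1(x_0)+\tau s$.
\end{lem}
\begin{proof}
In a chart, let $(x_k,y_k)$ maximize $v(x)-u(y)-k|x-y|^2-|x-x_0|^4$. By \cite[Lemma 3.1 and Theorem 3.2]{CIL}, we have $x_k,y_k\to x_0$, $v(x_k)\to v(x_0)$, $u(y_k)\to u(x_0)$ and $k|x_k-y_k|^2\to0$. Moreover there are limiting second order jets of $v$ at $x_k$ and of $u$ at $y_k$, whose $(1,1)$ parts $X_k,Y_k$ satisfy
\begin{equation*}
X_k(\xi,\bar\xi)-Y_k(\zeta,\bar\zeta)\le Ck|\xi-\zeta|^2+o(1)|\xi|^2 .
\end{equation*}
Taking $\xi=T_{x_ky_k}\zeta$ gives $T_{x_ky_k}^*X_k\le Y_k+o(1)\omega_0$. The result follows from the monotonicity of $F$ and (\ref{tame}).
\end{proof}

On a coordinate ball $B_2$ we use the sup and inf convolutions
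\begin{equation*}
v^s(x)=\sup_y\Big(v(y)-\frac{|x-y|^2}{2s}\Big),\qquad u_s(x)=\inf_y\Big(u(y)+\frac{|x-y|^2}{2s}\Big).
\end{equation*}
They are semiconvex and semiconcave respectively, hence twice differentiable a.e.

\begin{lem}\label{lconv}
Let $u,v,\chi'$ and $h>0$ be continuous, and let $\sigma>0$. For small $s$, the following hold at points of twice differentiability in $\bar B_1$.
\begin{enumerate}
\item If $F(\chi'+dd^cv)\ge h$, then $F(\chi'+\sigma\omega_0+dd^cv^s)\ge h$. The same is true for $F_\infty$.
\item If $F(\chi'+dd^cu)\le h$ near a compact set $K$, then $F(\chi'-\sigma\omega_0+dd^cu_s)\le h$ on $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\phi$ touch $v^s$ from above at $x$, and let $y$ achieve the supremum. Put $x'=x+T_{xy}(y'-y)$. Then $y'\mapsto\phi(x')+|x'-y'|^2/2s$ touches $v$ from above at $y$, and its complex Hessian is at most $T_{xy}^*dd^c\phi+Cs^{-1}|x-y|^2\omega_0$. As $s\to0$, $s^{-1}|x-y|^2\to0$ uniformly, since $v$ is uniformly continuous. The difference $h(x)-h(y)$ is absorbed using (\ref{tame}). This proves (1), and (2) is proved in the same way.
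\end{proof}

We will also use the standard fact that, for each $C$,
\begin{equation}\label{L1}
\{u\in C(M):\ \max_Mu=0,\ \tr_{\omega_0}dd^cu\ge-C\}\ \text{ is precompact in }L^1(M).
\end{equation}
For this linear inequality the viscosity and distributional senses agree \cite{I2}.

\subsection{The operators $f$ and $f_\infty$}
For $L,t>0$ we define the compact set of Hermitian matrices
\begin{equation*}
\mathcal S_L(t)=\{B:\ |B|\le L,\ F(B+Q)\ge t\text{ for all }Q\ge0\text{ with }\tr Q\ge L\}.
\end{equation*}
It increases with $L$.

\begin{lem}\label{ltrunc}
Given $0<a<b$ and $\Lambda,\eps>0$, there exists $L$ with the following property. If $X\ge-\Lambda I$ and $F_\infty(X)\ge t\in[a,b]$, then $\min(X+\eps I,L)\in\mathcal S_L(t)$. Here the minimum is taken on the eigenvalues.
\end{lem}
\begin{proof}
Adding $Q\ge0$ to a matrix decreases none of its ordered eigenvalues, and increases one of them by at least $\tr Q/n$. So if the lemma fails, there are an index $i$ and a sequence $k\to\infty$ with $t_k\to t\in[a,b]$ and $\lambda^k_j\to\lambda_j\in[-\Lambda,+\infty]$, such that
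\begin{equation*}
f_\infty(\lambda^k)\ge t_k,\qquad f\big(\min(\lambda^k+\eps,k)+\tfrac kne_i\big)<t_k .
\end{equation*}
Let $J=\{i\}\cup\{j:\lambda_j=+\infty\}$. Let $g(s)$ be the limit, as $R\to\infty$, of the value of $f$ at the vector with entries $R$ for $j\in J$ and $\lambda_j+s$ for $j\notin J$. By monotonicity, the first inequality gives $g(\eps/3)\ge t$ and the second gives $g(2\eps/3)\le t$. This contradicts (\ref{tame}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pex}]
Recall that the Hermitian matrices with eigenvalues in a given symmetric convex set form a convex set. This gives (5) at once.

In case (1), $X=(1-\delta)A+\delta B$ satisfies $X\ge0$ and $F_\infty(X)\ge t$. So (\ref{ci}) follows from Lemma \ref{ltrunc}, with $\delta\eps$ in place of $\eps$. If $n=2$, then $f_\infty$ is a nondecreasing function of $\min(\lambda_1,\lambda_2)$, so its superlevel sets are convex.

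In case (2), we have $\lambda[X]\in\Gamma$. The entries of $\lambda[X+\delta\eps I+\delta P]-\lambda[X]$ are at least $\delta\eps$, and one of them is at least $\delta\tr P/n$. So (\ref{ci}) holds when $\tr P$ is large. The statement about $\sigma_k$ follows from the superadditivity of $\sigma_k^{1/k}$ and Maclaurin's inequality.

For (3) and (4), put $Z=B+\eps I+P$. It is enough to show that for large $\tr P$,
\begin{equation}\label{der}
F'(A)(Z-A)>0\quad\text{whenever }F(A)=t .
\end{equation}
Indeed, $F$ then cannot cross the level $t$ downwards along a segment directed towards $Z$. In case (3) we have $F'(A)A=t$. Also $F'(A)B\ge0$, because the diagonal of $B$ lies in $\Gamma$ in every unitary basis. By the arithmetic-geometric inequality,
\begin{equation*}
F'(A)(Z-A)\ge n\big(\gamma\eps^{n-1}\tr P\big)^{1/n}-t,
\end{equation*}
and (\ref{der}) follows. The same computation shows that (3) implies (2). In case (4), let $K$ be the compact set, which we may take to be symmetric. For large $\tr P$ we have $\lambda[Z]\notin K$. If $\lambda[A]\notin K$, concavity gives $F'(A)(Z-A)\ge F(Z)-t>0$. If $\lambda[A]\in K$, then $A$ is bounded and $F'(A)$ is uniformly positive and bounded, so (\ref{der}) holds for large $\tr P$.
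\end{proof}

\section{Existence and the stability estimate}
Both existence theorems will follow from the next proposition, which is proved in Section 3.2.

\begin{prop}\label{pabp}
Let $h>0$ and $\uu$ be continuous on $M$, with $F_\infty(\chi-\delta_0\omega_0+dd^c\uu)\ge h$. Let $0<\delta\le1$. If $\delta<1$, assume that $f$ is concave at infinity. Then there exist $\sigma,c_\delta>0$ with the following property. Let $u,v\in C(M)$ and $w=u-(1-\delta)v-\delta\uu$. Assume that
\begin{equation*}
\begin{split}
&F(\chi-\sigma\omega_0+dd^cu)\le h\ \text{ on }\{w<\min_Mw+1\},\\
&F(\chi+\sigma\omega_0+dd^cv)\ge h\ \text{ on $M$, in case }\delta<1 .
\end{split}
\end{equation*}
Then $\vol\{w\le\min_Mw+\delta\}\ge c_\delta$.
\end{prop}

Since $v-u=-w+\delta(v-\uu)$, the conclusion implies the stability estimate
\begin{equation}\label{stab}
\sup_M(v-u)\le\big(1+2\|v-\uu\|_{L^\infty}\big)\delta+c_\delta^{-1}\|(v-u)_+\|_{L^1}.
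\end{equation}

\subsection{Existence}
We put $h=e^{G+c}$, with $c$ given by (\ref{c}).

\begin{lem}\label{ldisc}
For each $\eps>0$ there is a viscosity solution $u_\eps\in C(M)$ to
\begin{equation}\label{disc}
F(\chi-\eps u_\eps\omega_0+dd^cu_\eps)=h .
\end{equation}
It satisfies $|\eps u_\eps|\le C$ with $C$ independent of $\eps$, and $\min_Mu_\eps\le0\le\max_Mu_\eps$.
\end{lem}
\begin{proof}
Lemma \ref{lcomp} gives the comparison principle for (\ref{disc}). For large $C$, the constant $-C/\eps$ is a subsolution by (\ref{tame}), and $C/\eps$ is a supersolution. Perron's method \cite{I1,CIL} gives a continuous solution between them.

If $\eps u_\eps\ge s$ on $M$ for some small $s>0$, then $F(\chi+dd^cu_\eps)\ge h+\tau s$. This contradicts the definition of $c$. If $\eps u_\eps\le-2s$ on $M$, then $F(\chi+2s\omega_0+dd^cu_\eps)\le h$. For each $\eta\in(0,1)$ there is $v\in C(M)$ with $F(\chi+dd^cv)\ge e^{-\eta}h$. Lemma \ref{lcomp} gives $h\ge e^{-\eta}h+\tau s$ at some point, which is false for small $\eta$.
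\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Let $w=u_\eps-\uu$. On $\{w<\min w+1\}$ we have $u_\eps\le\min u_\eps+C_1\le C_1$, where $C_1=1+\osc\uu$. Hence $F(\chi-C_1\eps\omega_0+dd^cu_\eps)\le h$ on this set. For small $\eps$ we can apply Proposition \ref{pabp} with $\delta=1$. It shows that $u_\eps\le\min u_\eps+C_1$ on a set of volume at least $c_1$.

On the other hand, $\Gamma\subset\Gamma_1$ and $|\eps u_\eps|\le C$ give $\tr_{\omega_0}dd^cu_\eps\ge-C$. By (\ref{L1}), $\max u_\eps-u_\eps$ is bounded in $L^1$. Therefore $\osc u_\eps$ is bounded, and by Lemma \ref{ldisc},
\begin{equation}\label{bd}
\|u_\eps\|_{L^\infty}\le C\quad\text{for all small }\eps .
\end{equation}
In particular $\eps u_\eps\to0$ uniformly. The upper and lower relaxed limits of $u_\eps$ are then a bounded subsolution and a bounded supersolution of (\ref{eq}), see \cite[Section 6]{CIL}. After subtracting a constant, the first lies below the second. Perron's method, in the form of \cite{I1} which needs no comparison principle, gives a viscosity solution between them.
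\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
By (\ref{bd}) and (\ref{L1}), there is a sequence $\eps_j\to0$ such that $u_{\eps_j}$ converges in $L^1$. Fix $\delta\in(0,1)$. Since $\eps u_\eps\to0$ uniformly, Proposition \ref{pabp} applies to $u=u_{\eps_j}$ and $v=u_{\eps_k}$ for large $j,k$. From (\ref{stab}) we get
\begin{equation*}
\limsup_{j,k\to\infty}\|u_{\eps_j}-u_{\eps_k}\|_{L^\infty}\le C\delta,
\end{equation*}
with $C$ independent of $\delta$. So $u_{\eps_j}$ converges uniformly, and the limit is a continuous viscosity solution to (\ref{eq}).
\end{proof}

\subsection{Stability}
\begin{proof}[Proof of Proposition \ref{pabp}]
Let $m=\min_Mw$. Take a coordinate ball $B_2$ centered at a minimum point of $w$, obtained by translation from one of finitely many fixed charts. Put $\kappa=\delta_0/10$ and $\sigma=\delta\kappa$. Choose $0<\gamma\le\frac12$ with $\gamma\,dd^c|z|^2\le\kappa\omega_0$.

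By Lemma \ref{lconv} we can fix $s$, independent of $u$ and $v$, such that $|\uu^s-\uu|\le\gamma/8$ and $F_\infty(\chi-9\kappa\omega_0+dd^c\uu^s)\ge h$ a.e.\ in $B_1$. Since $\uu^s$ is semiconvex, Lemma \ref{ltrunc} gives a constant $L$ such that at a.e.\ point,
\begin{equation*}
\chi-8\kappa\omega_0+dd^c\uu^s\ge B_0\quad\text{for some }B_0\in\mathcal S_L(h).
\end{equation*}
Next we consider the semiconcave function
\begin{equation*}
\tilde w=u_{s'}-(1-\delta)v^{s'}-\delta\uu^s+\delta\gamma|z|^2 .
\end{equation*}
For small $s'$ we have $|\tilde w-w-\delta\gamma|z|^2|\le\delta\gamma/4$ on $\bar B_1$, so that $\tilde w\ge\tilde w(0)+\delta\gamma/2$ on $\partial B_1$. Let $\mathcal C$ be the set of points where $\tilde w$ has a supporting plane from below over $\bar B_1$ with slope at most $\delta\gamma/4$. The Alexandrov maximum principle for semiconcave functions gives
\begin{equation}\label{alex}
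\int_{\mathcal C}\det D^2\tilde w\ge c(n)(\delta\gamma)^{2n}.
\end{equation}
On $\mathcal C$ we have $\tilde w\le\tilde w(0)+\delta\gamma/4$, hence $w\le m+\delta\gamma$. It remains to bound $D^2\tilde w$ a.e.\ on $\mathcal C$.

At a.e.\ point of $\mathcal C$ we have $D^2\tilde w\ge0$, so $P:=dd^c\tilde w\ge0$. Put
\begin{equation*}
A=\chi+2\sigma\omega_0+dd^cv^{s'},\qquad Y=\chi-2\sigma\omega_0+dd^cu_{s'} .
\end{equation*}
If $s'$ is small, Lemma \ref{lconv} gives $F(Y)\le h$, and $F(A)\ge h$ when $\delta<1$. By the definition of $\tilde w$ and our choice of constants,
\begin{equation*}
Y\ge(1-\delta)A+\delta\big(B_0+3\kappa\omega_0+\delta^{-1}P\big).
\end{equation*}
Let $R$ be given by Definition \ref{dci} for the parameters $2L,\kappa,\delta$ and an interval containing the range of $h$. For $\delta=1$ we take $R=0$. Suppose that $\tr P\ge\delta(L+R)$. Then $\delta^{-1}P=Q+P'$ with $Q,P'\ge0$, $\tr Q=L$ and $\tr P'\ge R$. We have $F(B_0+Q)\ge h$ and $|B_0+Q|\le2L$. So (\ref{ci}) and (\ref{tame}) give $F(Y)>h$, a contradiction.

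Thus the nonnegative matrix $D^2\tilde w$ has trace at most $C\delta(L+R)$. The result follows from (\ref{alex}).
\end{proof}

\section{Regularity of viscosity solution}
In this section $h=e^{G+c}$, and we write $\chi_v=\chi+dd^cv$. Let $\mathcal E_L(x)$ be the set of forms at $x$ which are greater than or equal to a convex combination of elements of $\mathcal S_L(h(x))$. This set is closed and convex, and it increases with $L$. Theorem \ref{tC} depends on three lemmas.

\begin{lem}\label{lstar}
Assume that $f$ is uniformly concave at infinity. Given $L,\eps>0$, there exists $R$ such that
\begin{equation*}
F\big((1-\delta)A+\delta(B+\eps\omega_0+P)\big)\ge h(x)
\end{equation*}
whenever $x\in M$, $0\le\delta\le1$, $F(A)\ge h(x)$, $B\in\mathcal E_L(x)$, $P\ge0$ and $\tr P\ge R$.
\end{lem}
\begin{proof}
The assertion is that $\{F\ge h(x)\}$ is star-shaped about $B+\eps\omega_0+P$. For $B\in\mathcal S_L(h(x))$ this follows from Definition \ref{dci}, by splitting off from $P$ a part with trace $L$. The points about which a given set is star-shaped form a convex set. The general case follows from this and monotonicity.
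\end{proof}

\begin{lem}\label{lreg}
Let $\chi'$ be a continuous form, and let $v\in C(M)$ satisfy $F_\infty(\chi'+dd^cv)\ge h$. For any $\sigma>0$ there exist $L$ and $v'\in C^\infty(M)$ such that $|v'-v|\le\sigma$ and $\chi'+\sigma\omega_0+dd^cv'\in\mathcal E_L(x)$ at every $x\in M$.
\end{lem}

Let $d$ be the distance function of $\omega_0$, normalized so that $d(x,y)^2=|x-y|^2_{\omega_0(y)}+O(|x-y|^3)$ in coordinates.

\begin{lem}\label{lrot}
There is $C_0>0$, depending only on $(M,\omega_0)$, with the following property. Let $\theta\in C^\infty(M)$, $K>0$, $0<\alpha\le1$ and $\Phi(x,y)=K\big(e^{\theta(y)}d(x,y)\big)^\alpha$. Let $d=d(x,y)>0$ be small, depending on $\theta$. Put
\begin{equation*}
p=\partial_x\Phi,\qquad q=-\partial_y\Phi,\qquad E=\sqrt{-1}\,q\wedge\bar q/|q|^2 .
\end{equation*}
Then $|q|\ge\alpha\Phi/(4d)$, and there is a complex linear isometry $U:T_yM\to T_xM$ such that:
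\begin{enumerate}
\item $U^*p=tq$ for a real number $t$ with $|t-1|\le Cd$;
\item the pull-back of $dd^c\Phi$ by $\zeta\mapsto(U\zeta,\zeta)$ is at most $\alpha\Phi\,(dd^c\theta+C_0\omega_0+CE)$.
\end{enumerate}
Here $C$ depends only on $\theta$ and $(M,\omega_0)$.
\end{lem}

The point of this lemma is that $C_0$ does not depend on $\theta$. We first use these lemmas to prove the theorem. Lemmas \ref{lreg} and \ref{lrot} are proved in the subsections below.

\begin{proof}[Proof of Theorem \ref{tC}]
Let $u$ be a continuous solution. By Lemma \ref{lreg} we may assume that $\uu$ is smooth and that $\chi_{\uu}-\kappa\omega_0\in\mathcal E_L$, where $\kappa=\delta_0/2$. We put
\begin{equation*}
N=\frac{2C_0}{\kappa},\qquad\gamma=\frac1{4N}.
\end{equation*}
Let $s>0$ be small and $\sigma=s\kappa/2$. Let $u'$ be given by Lemma \ref{lreg} applied to $u$ and $\sigma$, and put $\tilde u=(1-s)u'+s\uu-\frac32\gamma$. If $s$ is small enough then, after increasing $L$,
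\begin{equation*}
\gamma\le u-\tilde u\le2\gamma,\qquad\chi_{\tilde u}-\sigma\omega_0\in\mathcal E_L .
\end{equation*}
We define
\begin{equation*}
V=\sqrt{u-\tilde u},\qquad\theta=N(\tilde u-\uu).
\end{equation*}
It is enough to show that $V(x)-V(y)\le\Phi(x,y)$ on $M\times M$ for large $K$, with $\Phi$ as in Lemma \ref{lrot}. Below, $C$ may depend on everything except $K$.

Assume instead that $V(x)-V(y)-\Phi(x,y)$ has a positive maximum at $(x,y)$. Then $x\ne y$, and $d=d(x,y)\to0$ as $K\to\infty$. Define $\delta\in(0,1)$ by $V(y)=(1-\delta)V(x)$. Then
\begin{equation}\label{delta}
\Phi\le\delta V(x),\qquad d^\alpha\le\frac{C\delta}{K},\qquad|q|\ge\frac KC .
\end{equation}
By \cite[Theorem 3.2]{CIL}, $V$ has a limiting superjet at $x$ and a limiting subjet at $y$, whose first order parts are given by $p$ and $q$. By Lemma \ref{lrot}, their $(1,1)$ parts $X,Y$ can be taken to satisfy
\begin{equation}\label{XY}
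U^*X\le Y+\alpha\Phi\,(dd^c\theta+C_0\omega_0+CE)+d\cdot\omega_0 .
\end{equation}
The last term accounts for the arbitrarily small error in that theorem. Since $u=\tilde u+V^2$ and $V>0$, the equation gives $F(\mathcal A)\ge h(x)$ and $F(\mathcal B)\le h(y)$, where
\begin{equation*}
\begin{split}
&\mathcal A=\chi_{\tilde u}(x)+2V(x)X+2\sqrt{-1}\,p\wedge\bar p,\\
&\mathcal B=\chi_{\tilde u}(y)+2V(y)Y+2\sqrt{-1}\,q\wedge\bar q .
\end{split}
\end{equation*}

Now we estimate $\mathcal B-(1-\delta)U^*\mathcal A$ term by term. In coordinates $U=I+O(d)$, as the proof of Lemma \ref{lrot} shows. So the first terms contribute at least $\delta\chi_{\tilde u}(y)-Cd\cdot\omega_0$. By (\ref{delta}), for large $K$ the gradient terms contribute
\begin{equation*}
2\big(1-(1-\delta)t^2\big)|q|^2E\ge\delta|q|^2E .
\end{equation*}
The middle terms contribute $2V(y)(Y-U^*X)$. Define $\beta$ by $2\alpha NV(y)\Phi=\beta\delta$. By (\ref{delta}),
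\begin{equation*}
0<\beta\le2NV(x)V(y)\le4N\gamma=1 .
\end{equation*}
Using (\ref{XY}), $dd^c\theta=N(\chi_{\tilde u}-\chi_{\uu})$ and $C_0/N=\kappa/2$, we obtain
\begin{equation*}
\mathcal B\ge(1-\delta)U^*\mathcal A+\delta\Big[(1-\beta)\chi_{\tilde u}+\beta\big(\chi_{\uu}-\tfrac\kappa2\omega_0\big)+(|q|^2-C)E\Big]-Cd\cdot\omega_0 .
\end{equation*}
Since $\sigma\le\kappa/2$, the sum of the first two terms in the bracket is $B+\sigma\omega_0$ for some $B\in\mathcal E_L(y)$. Since $h\in C^{0,\alpha}$, (\ref{tame}) shows that $A=U^*\mathcal A+Cd^\alpha\omega_0$ satisfies $F(A)\ge h(y)$. Using (\ref{delta}) again, for large $K$ we get
\begin{equation*}
\mathcal B\ge(1-\delta)A+\delta\Big(B+\frac\sigma2\omega_0+\frac{K^2}{C}E\Big).
\end{equation*}
Now Lemma \ref{lstar} with $\eps=\sigma/4$, together with (\ref{tame}), gives $F(\mathcal B)>h(y)$ for large $K$. This is a contradiction.
\end{proof}

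\subsection{Regularization of subsolutions}
We use the Richberg technique, as in \cite{HLP,CX2}. The local approximations are obtained by mollification, so no Dirichlet problem has to be solved.

\begin{proof}[Proof of Lemma \ref{lreg}]
First we work in a coordinate ball. By Lemmas \ref{lconv} and \ref{ltrunc}, for each small $s$ there are $L'$ and a measurable form $B$ such that a.e.
\begin{equation*}
\chi'+\tfrac\sigma4\omega_0+dd^cv^s\ge B,\qquad B(z)\in\mathcal S_{L'}(h(z)).
\end{equation*}
The inequality also holds for distributions, because $v^s$ is semiconvex.

Regard $B(z)$ as a form with constant coefficients. We claim that if $|x-z|$ is small, then $B(z)+\frac\sigma8\omega_0(x)$ belongs to $\mathcal S_L(h(x))$ at $x$, with $L=2L'+\sigma$. Indeed, any $Q\ge0$ with trace at least $L$ at $x$ dominates some $Q'\ge0$ with trace $L'$ at $z$. The form $B(z)+Q'$ is bounded, so its eigenvalues at $x$ and at $z$ are close. The claim follows from (\ref{tame}).

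Mollifying $v^s$ at a small scale, we get smooth local functions $v_j$, as close to $v$ as we wish, with $\chi'+\frac\sigma2\omega_0+dd^cv_j\in\mathcal E_L$.

Now cover $M$ by the half balls of finitely many coordinate balls. On the $j$-th ball take a smooth $\eta_j$ with values in $[-1,0]$, equal to $0$ on the half ball and to $-1$ near the boundary. Choose $0<\eps\le\sigma$ with $\eps\,dd^c\eta_j\ge-\frac\sigma2\omega_0$, and then $v_j$ with $|v_j-v|<\eps/8$. Let $v'$ be the regularized maximum of the functions $v_j+\eps\eta_j$, with parameter $\eps/8$. The $j$-th function does not contribute near the boundary of its ball, so $v'$ is smooth on $M$, and $|v'-v|\le\sigma$. At each point, $dd^cv'$ dominates a convex combination of the forms $dd^c(v_j+\eps\eta_j)$. The lemma follows from the convexity of $\mathcal E_L$.
\end{proof}

\subsection{The unitary identification}
\begin{proof}[Proof of Lemma \ref{lrot}]
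We work in a chart, with $\xi=x-y$. Norms of vectors are taken with respect to $\omega_0(y)$. The constants in $O(\cdot)$ may depend on $\theta$, while $C_1,C_2$ will not. We can write
\begin{equation*}
\log d^2=\log|\xi|^2+r(y,\xi),\qquad|D_y^kD_\xi^lr|\le C_1|\xi|^{1-l},\quad k+l\le2 .
\end{equation*}
It follows that both $p$ and $q$ are of the form
\begin{equation*}
\frac{\alpha\Phi}{2|\xi|}\Big(\frac{\langle\cdot,\xi\rangle}{|\xi|}+O(d)\Big).
\end{equation*}
This gives the lower bound for $|q|$, and $t:=|p|/|q|=1+O(d)$. Put $e=q/|q|$ and $e'=T_{xy}^*p/|p|$. These are unit covectors at $y$, and $e'-e=O(d)$.

Let $\Pi$ be the orthogonal projection onto $\ker e$. The skew-Hermitian maps $S$ with $\Pi S\Pi=0$ form a real vector space of dimension $2n-1$. The map $S\mapsto e\circ\exp(-S)$ from this space to the sphere of unit covectors is a local diffeomorphism at $0$. Hence there is such an $S$ with $|S|=O(d)$ and $e'\circ\exp S=e$. We take $U=T_{xy}\exp S$. Then $U=I+O(d)$, and (1) holds.

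To prove (2), let $|\zeta|=1$ and $\eta=U\zeta-\zeta$. Then $\eta=(T_{xy}-I)\zeta+S\zeta+O(d^2)$. We have $\Pi S\zeta=\Pi S(I-\Pi)\zeta$, and $\Pi$ differs by $O(d)$ from the projection onto $\xi^\perp$. By (\ref{T}), the component of $\eta$ orthogonal to $\xi$ therefore satisfies
\begin{equation}\label{perp}
|\eta^\perp|\le C_1d+O(d)|e(\zeta)|+O(d^2).
\end{equation}
In the variables $(y,\xi)$, the vector $(U\zeta,\zeta)$ becomes $(\zeta,\eta)$. The Levi form of $\log|\xi|^2$ in this direction is
\begin{equation*}
\frac{|(\eta+\vartheta(\zeta)\xi)^\perp|^2}{|\xi|^2}-\frac{\langle\Theta(\zeta,\bar\zeta)\xi,\xi\rangle}{|\xi|^2},
\end{equation*}
where $\vartheta$ and $\Theta$ are the connection form and the curvature of the Chern connection. By (\ref{perp}), this is at most $C_2+O(1)|e(\zeta)|^2+O(d)$. The Levi form of $r$ in the same direction is $O(d)$, because $\eta=O(d)$. Finally, by (1),
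\begin{equation*}
\partial\log\Phi\,(U\zeta,\zeta)=\frac{(t-1)q(\zeta)}{\Phi}=O(1)\,\alpha\,e(\zeta).
\end{equation*}
Since $dd^c\Phi=\Phi\,(dd^c\log\Phi+\sqrt{-1}\,\partial\log\Phi\wedge\bar\partial\log\Phi)$, we get (2) with $C_0=C_2+1$ when $d$ is small.
\end{proof}

\section{An equation with no continuous solution}
In this section we prove Theorem \ref{tD}. Let $\mathbb T=\bC/(\mathbb Z+\sqrt{-1}\mathbb Z)$, $M=\mathbb T^n$ and $\omega_0=\sqrt{-1}\sum_jdz_j\wedge d\bar z_j$. We write $\zeta=z_3$.

\subsection{Construction of the operator and the data}
Let $a=\frac1{2n}$. Choose a smooth nonincreasing function $\psi$ on $(0,\infty)$ with $\psi(0+)=+\infty$ and
\begin{equation*}
\psi'<0\text{ on }(0,4),\qquad\psi(1)=1-a,\qquad\psi=a\text{ on }[4,6],\qquad\psi=0\text{ on }[7,\infty).
\end{equation*}
We define $f$ on $\Gamma_n$ by
\begin{equation*}
S\big(\lambda/f(\lambda)\big)=1,\qquad\text{where }S(t)=\sum_i\psi(t_i)+e^{-\sigma_1(t)} .
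\end{equation*}
Then $f$ is smooth, symmetric and homogeneous of degree one, and $f(\lambda)>h$ if and only if $S(\lambda/h)<1$. Put $t=\lambda/f(\lambda)$. Since $\psi(t_i)<1$, the $t_i$ have a positive lower bound. Hence $f\le C\min_i\lambda_i$, and $f$ vanishes on $\partial\Gamma_n$. Moreover,
\begin{equation*}
f_i=\frac{|\psi'(t_i)|+e^{-\sigma_1(t)}}{\sum_jt_j|\psi'(t_j)|+\sigma_1(t)e^{-\sigma_1(t)}}>0 .
\end{equation*}
The denominator is bounded above. Either $e^{-\sigma_1(t)}\ge\frac14$, or $\psi(t_i)\ge\frac3{4n}>a$ for some $i$, and then $t_i$ lies in a fixed compact subset of $(0,4)$. So $\sum_if_i$ has a positive lower bound, and Assumption \ref{as} holds.

For $0\le s\le1$, let $\chi_s$ be the constant diagonal form with entries $(1,5,20+s,20,\cdots,20)$. Put $h_0=F(\chi_0)$, so that $h_0<1$. Fix $h_1\in(1,2)$ with $\psi(1/h_1)<1$. For small $r_0>0$ there is a smooth function $\uu(z_2)$ with $5+\uu_{2\bar2}\ge4$ on $\mathbb T$ and $5+\uu_{2\bar2}\ge20$ on $\{|z_2|\le2r_0\}$. Let $0\le\beta(z_2)\le1$ be a cut-off function supported in this disc, with $\beta=1$ on $\{|z_2|\le r_0\}$. We put $\bar h=h_0+(h_1-h_0)\beta$. Then
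\begin{equation}\label{exsub}
F_\infty(\chi_0+dd^c\uu)>\bar h\quad\text{on }M .
\end{equation}
Indeed, for these eigenvalues $\sum_i\psi(\lambda_i/\bar h)$ is at most $\psi(1/h_1)<1$ on the disc, and at most $\psi(1/h_0)+a<1$ outside it.

Choose $c_0\in(0,1]$ with $\psi(1+m)\le1-a-c_0m$ for $0\le m\le1$. From the formula for $S$ we see that for $0<m<1$,
\begin{equation}\label{key}
\lambda_3\ge20+\log\frac1{c_0m}\quad\Longrightarrow\quad f(1,5,\lambda_3,20,\cdots,20)>1-m .
\end{equation}

The right hand side will depend on a small parameter $\rho>0$, and $o(1)$ refers to $\rho\to0$. Let $\zeta_j=2^{-j}\rho$ for $j\ge2$, and $Z=\{0\}\cup\{\zeta_j\}_{j\ge2}$. Take $m_1\in C^\infty(\bR)$ with zero set $Z$ and $0\le m_1\le\rho^2$. Let $0\le\gamma(\zeta)\le1$ be a cut-off function supported in $\{|\zeta|<\rho\}$, with $\gamma=1$ on $\{|\zeta|\le\rho/2\}$. We put
\begin{equation*}
m=(\mathrm{Im}\,\zeta)^2+m_1(\mathrm{Re}\,\zeta),\qquad N=\gamma(\zeta/2)\log\frac1{c_0m},\qquad\nu=N\,dA+\rho\sum_j2^{-j}\delta_{\zeta_j},
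\end{equation*}
where $dA$ is the area measure of $\mathbb T$. Then $N\ge0$, $\|N\|_{L^2}=o(1)$, and $\nu$ has total mass $\eps=O(\rho)$.

Let $g\le0$ be a Green function of $\mathbb T$, so that $g_{\zeta\bar\zeta}$ is the Dirac mass at $0$ minus $1$. Put $\Phi=g*\nu\le0$. The function $\Phi$ is smooth off $Z$, where $\Phi_{\zeta\bar\zeta}=N-\eps$, and it tends to $-\infty$ at each $\zeta_j$. Since $g\in L^2$ and $\rho\sum_j2^{-j}|\log\zeta_j|=o(1)$, we have
\begin{equation}\label{thin}
\Phi\ge-o(1)\quad\text{on }\{|\zeta|\ge\rho/2\}\cup[-\rho,0].
\end{equation}
Choose disjoint closed discs $D_j\subset\{0<|\zeta|<\rho/2\}$, centered at $\zeta_j$, on which $\Phi\le-1/\rho$. Put $D=\{0\}\cup\bigcup_jD_j$. Take $\eta\in C^\infty(\mathbb T)$ which vanishes outside $D$, with $0\le\eta\le h_1-1$ and $\eta(\zeta_j)>0$ for all $j$. Finally we define
\begin{equation*}
e^G=h:=h_0+\beta(z_2)\gamma(\zeta)\,(1-m+\eta-h_0).
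\end{equation*}
This function is smooth, and $h_0\le h\le\bar h$ for small $\rho$. We have $h=h_0$ for $|\zeta|\ge\rho$, and $h\le1-m$ for $|\zeta|\le\rho$, $\zeta\notin D$. Hence by (\ref{key}), for any $C^2$ function $\phi(\zeta)$ near a point $\zeta\notin D$,
\begin{equation}\label{bar}
s+\phi_{\zeta\bar\zeta}\ge N\quad\Longrightarrow\quad F(\chi_s+dd^c\phi)\ge h .
\end{equation}
The second inequality is strict if the first one is.

\begin{lem}\label{lc0}
For small $\rho$ there is $s\in[0,2\eps]$ such that the constant (\ref{c}) for $(\chi_s,G)$ is zero. For this $s$, no nonzero constant allows a continuous solution.
\end{lem}
\begin{proof}
Denote the constant by $c(s)$. Since $f$ is homogeneous and $\chi_s\le(1+|s-s'|)\chi_{s'}$, the function $c(s)$ is continuous. Looking at a maximum point of a subsolution and using $h\ge h_0$, we see that $c(0)\le0$.

Next we show that $c(2\eps)\ge0$. By (\ref{exsub}) there are $R$ and $C_1$, independent of $\rho$, such that $\phi_1=\uu+R|\zeta|^2-C_1$ satisfies $\phi_1\le-1$ and $F(\chi_0+dd^c\phi_1)\ge\bar h$ on $\{|\zeta|\le\frac14\}$. By (\ref{bar}), $\phi_2=\Phi+\eps g$ satisfies $F(\chi_{2\eps}+dd^c\phi_2)\ge h$ for $\zeta\notin D$. For small $\rho$ we have $\phi_2>-1$ on $\{|\zeta|\ge\rho/2\}$, and $\phi_2<\phi_1$ near $\{\zeta\in D\}$. So $\max(\phi_1,\phi_2)$, extended by $\phi_2$, is a continuous subsolution on $M$. The first assertion follows from the intermediate value theorem.

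A continuous solution with constant $c'$ has $c'\le0$ by (\ref{c}). If $c'<0$, take $t>c'$ and $v\in C(M)$ with $F(\chi_s+dd^cv)\ge e^th$. Then $F\big((1-\delta)\chi_s+dd^c(1-\delta)v\big)\ge(1-\delta)e^th$. Lemma \ref{lcomp} gives $e^{c'}\ge(1-\delta)e^t$, which is false for small $\delta$.
\end{proof}

We take $\chi=\chi_s$ with this value of $s$. By (\ref{exsub}), $\uu$ is a smooth strict subsolution.

\subsection{Non-existence}
\begin{proof}[Proof of Theorem \ref{tD}]
By Lemma \ref{lc0}, it remains to show that $F(\chi_s+dd^cu)=h$ has no continuous solution for small $\rho$. Assume that there are solutions $u=u_\rho$ for a sequence $\rho\to0$. They satisfy $F(\chi_0+dd^cu)\le\bar h$. Proposition \ref{pabp} for $(\chi_0,\bar h)$ with $\delta=1$, together with (\ref{L1}), shows that $\osc_Mu$ is bounded independently of $\rho$.

\emph{Step 1. The oscillation of $u$ on $\{\zeta=0\}$ is at least $r_0^2/2$.}
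By continuity, it is enough to prove this on each divisor $\{\zeta=\zeta_j\}$. If it fails there, then for large $\Lambda$ the function $u-\frac12|z_2|^2-\Lambda|\zeta-\zeta_j|^2$ has a local maximum at a point with $|z_2|<r_0$ and $\zeta$ close to $\zeta_j$. At this point $h>1$. The eigenvalues $\lambda$ given by the test function include $1$ and $11/2$. Hence
\begin{equation*}
S(\lambda/h)>\psi(1/h)+\psi\big(11/(2h)\big)>(1-a)+a=1 .
\end{equation*}
So $f(\lambda)<h$, which contradicts that $u$ is a subsolution.

\emph{Step 2. A lower bound.}
Fix $q\in C^\infty(\mathbb T)$ with $q_{\zeta\bar\zeta}=1$ on $\{|\zeta|\le\frac14\}$. Put $\Psi=\Phi+3\eps q$ and $W=M\setminus\{|\zeta|<\frac14\}$. For $0<t\le\eps$, consider a minimum point of $u-\Psi-tg$. It does not lie in $\{\zeta\in D\}$, because $g(0)=-\infty$, $\Phi\le-1/\rho$ on $D_j$, and $\osc u$ is bounded. It does not lie in the rest of $\{|\zeta|<\frac14\}$, by the strict form of (\ref{bar}). So it lies in $W$.

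We normalize $u$ by $\min_W(u-\Psi)=0$ and let $t\to0$. This gives $u\ge\Psi$ for $\zeta\ne0$. Now let $\zeta\to0$ along the negative real axis. From (\ref{thin}) and the continuity of $u$ we get
\begin{equation}\label{low}
u\ge-o(1)\quad\text{on }\{\zeta=0\}\cup\{|\zeta|\ge\rho/2\}.
\end{equation}
Also, there is a point $p_\rho\in W$ with $u(p_\rho)=o(1)$.

\emph{Step 3. An upper bound.}
The functions $u_\rho$ are uniformly bounded and $\chi_1$-plurisubharmonic. A subsequence converges in $L^1$ to a $\chi_1$-plurisubharmonic function $\bar u$. By Hartogs' lemma, $\bar u$ is also its upper relaxed limit. Since $h\ge h_0$ and $s\to0$, we have $F(\chi_0+dd^c\bar u)\ge F(\chi_0)$.

It follows that $\bar u$ is a constant $\ell$. Indeed, Hopf's proof of the strong maximum principle applies. His barrier $\phi$ satisfies $F'(\chi_0)dd^c\phi<0$ on a closed annulus, so $F(\chi_0+t\,dd^c\phi)<F(\chi_0)$ there for all small $t>0$.

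To see that $\ell\le0$, consider the ball of radius $\frac18$ about $p_\rho$. On this ball $F(\chi_0+dd^cu)\le h_0$, and $u\ge u(p_\rho)-o(1)$ by (\ref{low}). For small $\kappa>0$ we have $F_\infty(\chi_0-3\kappa\omega_0)>h_0$. As in the proof of Proposition \ref{pabp}, we apply the Alexandrov maximum principle to the sum of $\kappa|z-p_\rho|^2$ and an inf convolution of $u$. By Lemmas \ref{lconv} and \ref{ltrunc}, its Hessian is bounded on the contact set. Therefore $u\le\kappa$ on a set whose volume is bounded below independently of $\rho$. This gives $\ell\le\kappa$, and hence $\ell\le0$.

Thus $\max_Mu_\rho\le o(1)$ along the subsequence. Together with (\ref{low}), this shows that the oscillation of $u_\rho$ on $\{\zeta=0\}$ tends to zero, which contradicts Step 1.
\end{proof}

\end{document}
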